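# Counting stars: a short proof of the k-core theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Janson–Luczak theorem on the $k$-core of a random multigraph with given degrees, and deduce the Pittel–Spencer–Wormald theorem. The proof rests on one observation: for $r\ge k$, the ratio $(\text{number of } r\text{-stars})/(\text{number of edges})^{r/2}$ is almost conserved during peeling. A second-moment bound then gives the size of the core. Markov's inequality, applied to the same ratio, shows that a small core is empty, under a weaker hypothesis than the original one.

## 1. Results and background

Fix $k\ge2$. The *$k$-core* of a multigraph is its largest subgraph of minimum degree at least $k$. A loop contributes 2 to the degree. Limits are taken as $n\to\infty$, and *whp* means with probability tending to 1.

For each $n$, let $d_1,\dots,d_n$ be non-negative integers with even sum $2m$. The *configuration multigraph* $G^*$ is obtained by giving each vertex $v$ a set of $d_v$ half-edges and pairing all half-edges uniformly at random. Let $n_l=\#\{v:d_v=l\}$. We assume that, for some probability distribution $(\pi_l)_{l\ge0}$,

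$$
\frac{n_l}{n}\to\pi_l\quad\text{for every } l,\qquad \frac{2m}{n}\to\lambda:=\sum_l l\pi_l\in(0,\infty). \tag{A}
$$

Let $W$ have law $(\pi_l)$ and, given $W$, let $W_p\sim\mathrm{Bin}(W,p)$. Put

$$
h(p)=\mathbb E\big[W_p\mathbf 1\{W_p\ge k\}\big],\qquad h_1(p)=\mathbb P(W_p\ge k).
$$

Both functions vanish at 0. Both are continuous on $[0,1]$, being series of polynomials dominated by $\sum_l l\pi_l$. Let $\hat p$ be the largest $p\in[0,1]$ with $h(p)=\lambda p^2$.

**Theorem 1.** *Assume (A). Let $N$ and $J$ be the numbers of vertices and edges in the $k$-core of $G^*$.*

*(i) If $\hat p=0$, then $N/n\to0$ and $J/n\to0$ in probability. If also $k\ge3$ and $\sum_v\binom{d_v}{k}=O(n)$, then the core is empty whp.*

*(ii) If $\hat p>0$ and $h(p)>\lambda p^2$ on some interval $(\hat p-\varepsilon,\hat p)$, then $N/n\to h_1(\hat p)$ and $J/n\to\lambda\hat p^2/2$ in probability. In particular, the core is non-empty whp.*

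This contains the main theorem of Janson and Luczak [JL, Theorem 2.3]. For emptiness they assume $\sum_v e^{\alpha d_v}=O(n)$ for some $\alpha>0$, which implies our hypothesis because $\binom dk\le\alpha^{-k}e^{\alpha d}$. Section 3 deduces their other two theorems, which concern simple graphs.

### Previous work

Pittel, Spencer and Wormald [PSW] found the threshold and size of the core of $G(n,m)$ using differential equations and graph enumeration. Łuczak [Ł] had earlier excluded small non-empty cores. Further proofs and extensions use:

- analyses of deletion algorithms (Cooper [C], Fernholz and Ramachandran [FR], Molloy [M]);
- differential equations (Cain and Wormald [CW], Darling and Norris [DN]);
- Poisson cloning and the cut-off line (Kim [K]);
- branching processes (Riordan [R]).

The simplest proof I know at the generality of (A) is that of [JL]. It has two separate parts. For the size of the core, it embeds peeling in continuous time and recolours half-edges to obtain independent death processes. It controls the resulting processes through three uniform limit lemmas derived from the Glivenko–Cantelli theorem. For emptiness, it proves a tail bound for random matchings and takes a weighted union bound over all small vertex sets.

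### What is new

Here both parts follow from a single one-step identity, equation (1) below.

- **Size.** We work with the peeling algorithm itself and evaluate one estimate at two times. No auxiliary process, coupling, differential equation, tree approximation or uniform-in-time limit theorem is needed.
- **Emptiness.** The enumeration of small subgraphs is replaced by one application of Markov's inequality. This also reduces the exponential moment hypothesis to a polynomial one.

The proof of Theorem 1 uses only conditional expectation and the inequalities of Markov and Chebyshev.

Some ingredients are borrowed. Exposing the pairing during peeling is standard [FR, JL]. The truncation of large degrees and the sign argument that selects $\hat p$ follow [JL]. Approximately conserved quantities of a deletion process already appear in [PSW], and the scaling of binomial moments under thinning is classical. I know of no earlier proof based on star counts, but this account of the literature is from memory.

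## 2. Proof of Theorem 1

### Step 1. Peeling and the star identity

Fix an ordering of the half-edges. While some vertex has current degree between 1 and $k-1$, take the first remaining half-edge $x$ at such a vertex, reveal its partner $y$, and delete both. Once no such vertex exists, the process has *stopped*, and further steps do nothing.

No edge of the core is ever deleted, since while the core is intact its vertices have degree at least $k$. When the process stops, all non-zero degrees are at least $k$. So after $m$ steps exactly the core remains, together with isolated vertices.

Let $d_v(t)$ be the degree of $v$ after $t$ steps, and let $\mathcal F_t$ be the history of those steps. The number of remaining edges is

$$
M_t=\max(m-t,J),\qquad\text{and we put}\qquad \rho_t=\sqrt{M_t/m}.
$$

A history specifies only that certain pairs belong to the pairing. Hence, given $\mathcal F_t$, the remaining half-edges are paired uniformly.

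An *$r$-star* is a set of $r$ half-edges at one vertex. Fix $r\ge k$ and a vertex set $U$, and count the remaining $r$-stars at vertices of $U$:

$$
S_t=\sum_{v\in U}\binom{d_v(t)}r .
$$

Suppose that the process has not stopped at time $t$, and write $j=M_t$. **The half-edge $x$ lies in no remaining $r$-star**, because its vertex has degree less than $k$. A star is therefore destroyed exactly when it contains $y$, which is uniform among the other $2j-1$ half-edges. Thus

$$
\boxed{\ \mathbb E[S_{t+1}\mid\mathcal F_t]=\Big(1-\frac r{2j-1}\Big)S_t.\ } \tag{1}
$$

In the same step, $\rho_t^r$ is multiplied by $(1-1/j)^{r/2}$. The two factors nearly agree: for all $j\ge1$,

$$
0\le\Big(1-\frac1j\Big)^{r/2}-\Big(1-\frac r{2j-1}\Big)\le\frac{C_r}{j^2}. \tag{2}
$$

The lower bound follows from Bernoulli's inequality $(1-1/j)^{r/2}\ge1-r/(2j)$. The upper bound holds because both factors equal $1-r/(2j)+O(j^{-2})$.

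### Step 2. The degrees during peeling

**Lemma.** *Let $f:\mathbb Z_{\ge0}\to\mathbb R$ satisfy $0\le f(i)\le i$ for all $i$, and $f(i)=0$ for $i<k$. Put $F(p)=\mathbb Ef(W_p)$. For any deterministic $t=t(n)\in\{0,\dots,m\}$,*

$$
\frac1n\sum_v f(d_v(t))-F(\rho_t)\to0\quad\text{in probability}. \tag{3}
$$

*Proof.* We first treat star counts. Fix $l\ge r\ge k$, take $U=\{v:d_v=l\}$, and set

$$
\Delta_t=S_t-\rho_t^rS_0 .
$$

Implied constants in the following estimate depend only on $l$ and $r$.

Condition on $\mathcal F_t$, suppose that the process has not stopped, and write $j=M_t$. At most $2j$ vertices have positive degree, and each vertex of $U$ carries at most $2^l$ stars. So $S_t=O(j)$. Likewise $S_0=O(m)$, so $\rho_t^rS_0\le(j/m)S_0=O(j)$. Hence $\Delta_t=O(j)$. By (1) and (2),

$$
\mathbb E[\Delta_{t+1}\mid\mathcal F_t]=(1-1/j)^{r/2}\Delta_t+O(1/j),
$$

and the square of this is at most $\Delta_t^2+O(1)$. The conditional variance of $\Delta_{t+1}$ is $O(1)$, since $\rho_{t+1}$ is determined by $\mathcal F_t$ and the step destroys at most $2^l$ of the counted stars. Therefore

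$$
\mathbb E[\Delta_{t+1}^2\mid\mathcal F_t]\le\Delta_t^2+O(1).
$$

This also holds trivially if the process has stopped. Since $\Delta_0=0$, we obtain $\mathbb E\Delta_t^2=O(m)$ for all $t\le m$, so $\Delta_t/n\to0$ in probability.

Now write $F_l(p)=\mathbb Ef(\mathrm{Bin}(l,p))$. We claim that, for each fixed $l$,

$$
\frac1n\sum_{v:\,d_v=l}f(d_v(t))-\pi_lF_l(\rho_t)\to0\quad\text{in probability}. \tag{4}
$$

We have just proved this with $f$ replaced by $i\mapsto\binom ir$, for $k\le r\le l$, because $S_0=n_l\binom lr$ and $\mathbb E\binom{\mathrm{Bin}(l,p)}r=\binom lrp^r$. These functions span all functions on $\{0,\dots,l\}$ that vanish below $k$, since the matrix $\big(\binom ir\big)_{k\le i,r\le l}$ is triangular with unit diagonal. So (4) follows by linearity. For $l<k$ it is trivial.

Finally, $F=\sum_l\pi_lF_l$. Sum (4) over $l\le L$. The omitted terms of (3) have total absolute value at most

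$$
\sum_{l>L}l\Big(\frac{n_l}n+\pi_l\Big),
$$

which tends to $2\sum_{l>L}l\pi_l$ by (A). Letting $L\to\infty$ proves (3). ∎

### Step 3. The size of the core

Write $\rho=\rho_m=\sqrt{J/m}$. We apply the Lemma at two times with $f(i)=i\mathbf 1\{i\ge k\}$, for which $F=h$.

*Upper bound.* Take $t=m$. Then $\sum_v f(d_v(m))=2J=2m\rho^2$, so (3) gives $\lambda\rho^2-h(\rho)\to0$ in probability. For each $\eta>0$, the continuous function $|\lambda p^2-h(p)|$ has no zero on the compact, possibly empty, set $[\hat p+\eta,1]$. It is therefore bounded away from zero there, and

$$
\rho<\hat p+\eta\quad\text{whp}. \tag{5}
$$

*Lower bound.* Fix $p\in(0,1)$ with $h(p)>\lambda p^2$, and take $t=m-\lfloor p^2m\rfloor$. On the event $\{\rho\le p\}$ we have $M_t=\lfloor p^2m\rfloor$, and hence

$$
\frac1n\sum_v f(d_v(t))\le\frac{2M_t}n=\lambda p^2+o(1),\qquad h(\rho_t)=h(p)+o(1).
$$

By (3), this event has probability tending to zero. That is,

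$$
\rho>p\quad\text{whp}. \tag{6}
$$

In case (i), (5) gives $\rho\to\hat p$ in probability. In case (ii), the same follows from (5) and (6), since $p$ can be taken arbitrarily close to $\hat p$. In both cases,

$$
J/n=(m/n)\rho^2\to\lambda\hat p^2/2
$$

in probability. The Lemma with $f(i)=\mathbf 1\{i\ge k\}$ and $t=m$ gives $N/n\to h_1(\hat p)$ in probability.

### Step 4. A small core is empty

Let $k\ge3$, take $r=k$, and let $U$ be the set of all vertices. Put $Y_t=S_t/M_t^{k/2}$, with $Y_t=0$ when $M_t=0$. By (1) and the lower bound in (2), $\mathbb E[Y_{t+1}\mid\mathcal F_t]\le Y_t$. (This is trivial if the process has stopped or $M_t=1$.) Hence $\mathbb EY_m\le Y_0$.

For $d\ge k$ we have $\binom dk=\frac dk\binom{d-1}{k-1}\ge d/k$. Summing over the vertices of the core gives $S_m\ge2J/k$. So $0<J\le\delta m$ implies $Y_m\ge\frac2k(\delta m)^{1-k/2}$, and Markov's inequality yields

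$$
\mathbb P(0<J\le\delta m)\le\delta^{k/2-1}\,\frac k{2m}\sum_v\binom{d_v}k\qquad\text{for every }\delta>0. \tag{7}
$$

Under the hypotheses of the last assertion of (i), the right side is at most $C\delta^{k/2-1}$, with $C$ independent of $n$ and $\delta$. Also $\mathbb P(J>\delta m)\to0$ by Step 3. Letting $n\to\infty$ and then $\delta\to0$ gives $\mathbb P(J>0)\to0$. This completes the proof of Theorem 1. ∎

**Remark.** For every $k\ge3$, the moment hypothesis in (i) can be weakened to $\sum_vd_v^3=O(n)$. Count only the 3-stars at vertices of current degree at least $k$. None contains $x$, and no new ones are created, so (1) holds with $r=3$ and with $\le$ in place of $=$. Step 4 then applies with 3 in place of $k$.

## 3. Consequences for simple graphs

### Prescribed degrees

**Corollary 2** (containing [JL, Theorem 2.4]). *If (A) holds and $\sum_vd_v^2=O(n)$, then Theorem 1 also holds for the uniformly random simple graph with degrees $(d_v)$.*

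*Proof.* This graph is $G^*$ conditioned on being simple. As in [JL], we quote the standard estimate for that event, here in the form proved by Janson [J]: if $m\to\infty$ and $\sum_vd_v^2=O(m)$, then $\liminf\mathbb P(G^*\text{ is simple})>0$. Events of probability $o(1)$ therefore still have probability $o(1)$ after conditioning. ∎

### Erdős–Rényi graphs

The next deduction does not need that citation. Put

$$
\psi_j(\mu)=\mathbb P(\mathrm{Po}(\mu)\ge j),\qquad \lambda_k=\inf_{\mu>0}\frac{\mu}{\psi_{k-1}(\mu)}.
$$

For $\lambda>\lambda_k$, let $\mu_k(\lambda)$ be the largest solution of $\mu=\lambda\psi_{k-1}(\mu)$.

**Corollary 3** ([PSW]; [JL, Theorem 1.1]). *Fix $\lambda>0$. Consider $G(n,\lambda/n)$, or $G(n,m)$ with $2m/n\to\lambda$.*

*(i) If $k\ge3$ and $\lambda<\lambda_k$, then the $k$-core is empty whp.*

*(ii) If $k\ge2$ and $\lambda>\lambda_k$, then the $k$-core is non-empty whp. Its numbers of vertices and edges, divided by $n$, converge in probability to $\psi_k(\mu_k(\lambda))$ and $\mu_k(\lambda)^2/(2\lambda)$.*

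*Proof.* **The fixed point.** For $W\sim\mathrm{Po}(\lambda)$ we have $W_p\sim\mathrm{Po}(\lambda p)$. Therefore

$$
h_1(p)=\psi_k(\lambda p),\qquad h(p)-\lambda p^2=p\,g(\lambda p),\qquad\text{where } g(\mu)=\lambda\psi_{k-1}(\mu)-\mu .
$$

If $\lambda<\lambda_k$, then $g<0$ on $(0,\infty)$, so $\hat p=0$.

If $\lambda>\lambda_k$, choose $a>0$ with $g(a)>0$. Since $g<0$ on $[\lambda,\infty)$, its largest zero $b=\mu_k(\lambda)$ lies in $(a,\lambda)$, and $\hat p=b/\lambda$. The derivative

$$
g'(\mu)=\lambda e^{-\mu}\frac{\mu^{k-2}}{(k-2)!}-1
$$

increases up to $\mu=k-2$ and then decreases, so $\{\mu>0:g'(\mu)\ge0\}$ is an interval. Suppose that $g(c)\le0$ for some $c\in(a,b)$. As $g(0)=g(b)=0$, the derivative would be positive somewhere in $(0,a)$, negative somewhere in $(a,c)$, and non-negative somewhere in $(c,b)$. This is impossible. So $g>0$ on $(a,b)$, which is the hypothesis of Theorem 1(ii).

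**The random graph.** Draw $2m$ independent uniform vertices $w_1,\dots,w_{2m}$, and let $H$ be the multigraph with edges $w_{2i-1}w_{2i}$. Given its degrees, $H$ is a configuration multigraph. Indeed, a uniform pairing can be generated by listing the half-edges in random order and pairing consecutive ones, and the resulting list of vertices is uniform among lists with the prescribed multiplicities.

The degrees of $H$ are multinomial, so any two converge jointly in law to independent $\mathrm{Po}(\lambda)$ variables. Chebyshev's inequality gives $n_l/n\to\pi_l:=e^{-\lambda}\lambda^l/l!$ in probability. Also

$$
\mathbb E\sum_v\binom{d_v}k=n\binom{2m}kn^{-k}=O(n).
$$

Consequently, if $\varepsilon_n\to0$ slowly enough and $K$ is a large constant, then with probability at least $1-O(1/K)-o(1)$,

$$
|n_l/n-\pi_l|\le\varepsilon_n\ \text{ for all }l\le1/\varepsilon_n,\qquad \sum_v\binom{d_v}k\le Kn .
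$$

Theorem 1 holds uniformly over the degree sequences with sum $2m$ that satisfy these bounds, as we see by applying it to the worst such sequence for each $n$. Letting $K\to\infty$ proves both conclusions for $H$.

Conditioned on being simple, $H$ is $G(n,m)$, and

$$
\mathbb P(H\text{ is simple})=\prod_{i=0}^{m-1}\Big(1-\frac1n-\frac{2i}{n^2}\Big)\to e^{-\lambda/2-\lambda^2/4}>0 .
$$

So the conclusions hold for $G(n,m)$ whenever $2m/n\to\lambda$. In particular, they hold uniformly over $|m-\lambda n/2|\le n^{2/3}$. The number of edges of $G(n,\lambda/n)$ lies in this range whp, and conditioning on that number completes the proof. ∎

## References

Only [J] is used as an input to a proof, and only in Corollary 2.

- **[C]** C. Cooper, The cores of random hypergraphs with a given degree sequence, *Random Structures Algorithms* 25 (2004).
- **[CW]** J. Cain and N. Wormald, Encores on cores, *Electron. J. Combin.* 13 (2006).
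- **[DN]** R. W. R. Darling and J. R. Norris, Differential equation approximations for Markov chains, *Probab. Surveys* 5 (2008).
- **[FR]** D. Fernholz and V. Ramachandran, The giant $k$-core of a random graph with a specified degree sequence, manuscript (2003).
- **[J]** S. Janson, The probability that a random multigraph is simple, *Combin. Probab. Comput.* 18 (2009).
- **[JL]** S. Janson and M. J. Luczak, A simple solution to the $k$-core problem, *Random Structures Algorithms* 30 (2007); arXiv, August 2005.
- **[K]** J. H. Kim, Poisson cloning model for random graphs, *Proc. International Congress of Mathematicians* (2006).
- **[Ł]** T. Łuczak, Size and connectivity of the $k$-core of a random graph, *Discrete Math.* 91 (1991).
- **[M]** M. Molloy, Cores in random hypergraphs and Boolean formulas, *Random Structures Algorithms* 27 (2005).
- **[PSW]** B. Pittel, J. Spencer and N. Wormald, Sudden emergence of a giant $k$-core in a random graph, *J. Combin. Theory Ser. B* 67 (1996).
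- **[R]** O. Riordan, The $k$-core and branching processes, *Combin. Probab. Comput.* 17 (2008).
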